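\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\nn}[1]{[\![#1]\!]}

\title{The growth rate of Connect Four positions\\ and clairvoyant balancing of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players take turns dropping red and yellow tokens into $d$ columns of unbounded height. The number of positions that can be reached in $n$ moves has an exponential growth rate $\lambda_d\le 2$. Folster asked whether $\lambda_d=2$ for some $d$, and conjectured that almost every reachable position uses all the columns.

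We answer the question in the negative and prove the conjecture. More precisely, we show that $\lambda_d$ is strictly increasing and that $2-\lambda_d=\exp(-d^{2+o(1)})$.

The proofs treat the columns as independent random walks, advanced one at a time by a scheduler who sees their whole future. We show that no such scheduler can keep the sum of the walks below the diffusive scale forever, however many walks there are.
\end{abstract}

\section{Introduction}

\subsection{Reachable positions and their growth rate}

A \emph{position} on $d$ columns is a $d$-tuple of finite words over $\{+1,-1\}$. We call the letters red and yellow \emph{tokens}, and the lengths of the words \emph{heights}. A position is \emph{reachable} if it can be built from the empty one by appending the tokens $+1,-1,+1,\dots$ in this order, each to a column of our choice. These are the positions of Connect Four on an infinitely tall board without the winning rule. They are also the $d$-tuples of words that can be shuffled into the alternating word.

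Let $F_d(n)$ be the number of reachable positions with $n$ tokens. For $d=2,3$ these are the OEIS sequences A320452 and A320731. Folster \cite{Folster} proved that
\[
\lambda_d:=\lim_{n\to\infty}F_d(n)^{1/n}=\inf_{n\ge1}F_d(n)^{1/n}
\]
exists, is non-decreasing in $d$ and is at most $2$. He showed that $1.733\le\lambda_2\le1.853$, and that $\lambda_d\ge\binom{d}{d/2}^{1/d}$ for even $d$, which gives $2-\lambda_d=O(\log d/d)$.

He left two problems open. The first is whether $\lambda_d=2$ for some $d$. To our knowledge, no upper bound below $2$ was known for any $d\ge3$, and the last computed ratios $F_3(n+1)/F_3(n)$ still exceed $2.06$. The second is the conjecture that, for fixed $d$ and $m$, almost every large reachable position has at least $m$ tokens in each column. This was open even for $m=1$. We solve both problems.

\subsection{Clairvoyant scheduling and level sets}

Deciding whether a random position is reachable is a scheduling problem with full knowledge of the future. The closest results of this kind that we know are the following.
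\begin{itemize}
\item Coppersmith, Tetali and Winkler \cite{CTW} asked whether a ``clairvoyant demon'' can keep two random walks on a finite graph apart forever by delaying them. Basu, Sidoravicius and Sly \cite{BSS} showed that this is possible with positive probability on large complete graphs.
\item G\'acs \cite{Gacs} and Basu and Sly \cite{BS} obtained positive results for the compatibility and the Lipschitz embedding of random binary sequences, again when a parameter is sufficiently favourable.
\item In the continuum, Dalang and Mountford \cite{DM} proved that a Jordan arc in a level set of the two-parameter Brownian sheet is nowhere differentiable.
\end{itemize}
The first two items suggest that enough columns should give $\lambda_d=2$. What prevents this is an obstruction in the spirit of the third item: a schedule is a Lipschitz curve, so it is almost linear at some scale.

\subsection{An informal account of the result}

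The plan is as follows.
\begin{itemize}
\item We encode a game as a monotone lattice path along which a sum of $d$ independent random walks stays in $\{0,1\}$ (Section~\ref{s:enc}).
\item Among roughly $d^2$ dyadic scales, there is one at which the velocity of the path changes by less than about $1/d$. At that scale the path is too rigid to cancel the fluctuations of the walks. This gives $\lambda_d<2$ (Section~\ref{s:up}).
\item Knowing that $\lambda_d<2$, we show that moving randomly chosen tokens to a new column creates entropy. This gives $\lambda_{d+1}>\lambda_d$ (Section~\ref{s:mon}).
\item Conversely, we cancel the fluctuations at one scale by changing the speed of each walk by a fraction $d^{-1+o(1)}$. These changes add up in square mean, so they can be repeated at $d^{2-o(1)}$ scales (Section~\ref{s:low}).
\end{itemize}

\begin{thm}\label{t:main}
We have $\lambda_1<\lambda_2<\lambda_3<\dots<2$, and $2-\lambda_d=\exp\bigl(-d^{2+o(1)}\bigr)$ as $d\to\infty$.
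\end{thm}

Several of the devices that we use are classical. Finding an almost linear scale by pigeonhole is quantitative differentiation, and a version for words appears in \cite{APP}. Superposing perturbations at many scales, and stopping them when a slope becomes too large, goes back to work on random matchings \cite{AKT,LS}. We also use chaining, the Lov\'asz local lemma, and a quantitative form of the law of large numbers for random sets \cite{AV}.

\subsection{Notation}

Logarithms are natural. We write $H(\cdot)$ for Shannon entropy and $I(\cdot\,;\cdot)$ for mutual information. The letter $C$ denotes a constant that may change from line to line. It is absolute in Section~\ref{s:up} and depends only on the parameter $\eta$ in Section~\ref{s:low}. Auxiliary symbols are local to their section. The standard inequalities that we need are stated in Appendix~\ref{s:app}.

\subsection{Games as schedules of random walks}\label{s:enc}

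Let $\xi_i(y)$, for $1\le i\le d$ and $y\in\Z$, be independent uniform signs. Define $S_i(0)=0$ and $S_i(y)-S_i(y-1)=\xi_i(y)$. For real $x$ put $S_i(x)=S_i(\lfloor x\rfloor)$. Finally, set
\[
Y(z)=S_1(z_1)+\dots+S_d(z_d),\qquad z\in\R^d .
\]

\begin{defn}
A \emph{schedule} of length $n$ is a path $x(0)=0,x(1),\dots,x(n)$ in $\Z^d$ whose steps are standard basis vectors. It is \emph{alternating} if $Y(x(t))\in\{0,1\}$ for all $t$. We let $p_d(n)$ be the probability that an alternating schedule of length $n$ exists.
\end{defn}

\begin{exmp}
The position with columns $(+1,+1,-1)$ and $(-1)$ is reached by playing in the columns $1,2,1,1$. The position with two columns $(-1,+1)$ has as many red as yellow tokens, but it is not reachable.
\end{exmp}

\begin{lem}\label{l:enc}
For even $n$ we have $(n+1)^{-d}\,p_d(n)\le(\lambda_d/2)^n\le(n+1)^d\,p_d(n)$.
\end{lem}

\begin{proof}
A height vector $z$ is the endpoint of an alternating schedule if and only if the position with columns $(\xi_i(1),\dots,\xi_i(z_i))$ is reachable. So the expected number of such endpoints with $\|z\|_1=n$ is $2^{-n}F_d(n)$. It follows that $p_d(n)\le2^{-n}F_d(n)\le(n+1)^dp_d(n)$.

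We know that $\lambda_d^n\le F_d(n)$. In the other direction, at least $(n+1)^{-d}F_d(n)$ reachable positions share the same heights. As observed in \cite{Folster}, stacking any sequence of them gives a reachable position, and this position determines the sequence. Hence $\lambda_d^n\ge(n+1)^{-d}F_d(n)$.
\end{proof}

\subsection{Main results}

Theorem~\ref{t:main} is the combination of the next three statements.

\begin{thm}\label{t:up}
There is a constant $C$ such that $2-\lambda_d\ge\exp(-Cd^2\log^8d)$ for all $d\ge2$.
\end{thm}

\begin{thm}\label{t:mon}
For all $d\ge1$ we have $\lambda_{d+1}>\lambda_d$.
\end{thm}

\begin{thm}\label{t:low}
For every $\varepsilon>0$ and all large $d$ we have $2-\lambda_d\le\exp(-d^{2-\varepsilon})$.
\end{thm}

We record two consequences. The first is a strong form of Folster's conjecture.

\begin{cor}\label{c:conj}
For every $d\ge2$ there is $c>0$ such that, for large $n$, all but a fraction $e^{-cn}$ of the reachable positions with $n$ tokens have at least $cn$ tokens in every column.
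\end{cor}

\begin{cor}\label{c:demon}
For every $d$ there is $c>0$ such that, almost surely, every infinite schedule satisfies $\limsup_{t\to\infty}|Y(x(t))|/\sqrt t\ge c$.
\end{cor}

\subsection{Open questions}

\begin{itemize}
\item Is $-\log(2-\lambda_d)$ of order exactly $d^2$?
\item Our constants are far too poor to give useful numerical bounds. What is the approximate value of $\lambda_3$?
\item Does each column of a uniform reachable position contain $(1/d+o(1))n$ tokens with high probability?
\end{itemize}

\section{Proof of the upper bound on the growth rate}\label{s:up}

We first prove two results on schedules, one deterministic and one probabilistic. We then deduce Theorem~\ref{t:up} and Corollary~\ref{c:demon}.

\subsection{Every schedule is almost linear at some scale}

Let $x$ be a schedule of length $2^k$. For a dyadic interval $I=[a2^j,(a+1)2^j]$, the velocity
\[
v(I)=2^{-j}\bigl(x((a+1)2^j)-x(a2^j)\bigr)
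\]
is a probability vector. Let $I^+$ be the dyadic parent of $I$. For $j<k$, let $\varepsilon_j$ be the average of $\|v(I)-v(I^+)\|_1$ over the dyadic intervals of length $2^j$.

\begin{lem}\label{l:lin}
We have $\sum_j\varepsilon_j^2\le2\log d$. Moreover, if $I$ has length $2^j$, then the linear interpolations of $x$ with meshes $2^j$ and $2^{j+1}$ differ on $I$ by at most $2^j\|v(I)-v(I^+)\|_1$ in $\ell^1$.
\end{lem}

\begin{proof}
Let $H_j\in[0,\log d]$ be the average entropy of $v(I)$ over the intervals of length $2^j$. The vector $v(I^+)$ is the mean of the velocities of the two halves of $I^+$. Hence $H_{j+1}-H_j$ is the average relative entropy of $v(I)$ with respect to $v(I^+)$. By the inequalities of Pinsker and Jensen it is at least $\varepsilon_j^2/2$. Summing over $j$ gives the first claim. The two interpolations are linear on $I$, agree at one of its ends, and differ by $\pm2^j(v(I)-v(I^+))$ at the other.
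\end{proof}

\subsection{No schedule cancels the fluctuations of the walks}

\begin{prop}\label{p:fluct}
There are constants $C_1,d_0$ with the following property. Let $d\ge d_0$, $J=\lceil C_1d^2\log^8d\rceil$ and $k\ge2J$. With probability at least $1-e^{-d^4/100}$, every schedule $x$ of length $2^k$ satisfies
\[
\max_t|Y(x(t))|\ge2^{(k-J)/2}/20 .
\]
\end{prop}

\begin{proof}
Let $R$ be the least integer with $2^R\ge640\,d\log d$, and let $Q$ be the least power of two with $Q\ge d^8$. Call $j$ \emph{admissible} if $d^4\le2^{k-j}\le2^J$. There are between $J/2$ and $J$ admissible values. Fix one of them and put
\[
L=2^j,\qquad B=2^{k-j},\qquad q=L/Q .
\]
Both $B$ and $q$ are multiples of $2^R$. For a coordinatewise non-decreasing sequence $y=(y(0),\dots,y(B))$ in $\Z^d$, set
\[
V(y)=\sum_{b=0}^{B-1}|Y(y(b+1))-Y(y(b))| .
\]

Given a schedule $x$ and $0\le r\le R$, we define a sequence $x^{(r)}$ as follows. Round $x$ down to $q\Z^d$ at the multiples of $2^rL$, interpolate linearly, and evaluate at the times $bL$. The result is non-decreasing and integer valued. Let $\mathcal N_r$ be the deterministic set of all sequences obtained in this way. Then
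\[
|\mathcal N_r|\le(2^rQ+1)^{dB/2^r}\le d^{10dB/2^r}\le\exp(2^{R-r}B/64).
\]
We consider three events.

\emph{(a) Every $y\in\mathcal N_R$ has $V(y)\ge B\sqrt L/4$.} Each increment in $V(y)$ is a sum of at least $L-dq\ge3L/4$ signs. A sum of $m$ signs has mean absolute value at least $\sqrt{m/3}$, so $\E V(y)\ge B\sqrt L/2$. At most $BL$ signs are involved, and each changes $V(y)$ by at most $2$. By the bounded differences inequality, (a) fails with probability at most $|\mathcal N_R|e^{-B/32}\le e^{-B/64}$.

\emph{(b) For all $r<R$, $y\in\mathcal N_r$ and $y'\in\mathcal N_{r+1}$,}
\[
|V(y)-V(y')|\le4\sqrt{2^{R-r}B\Delta},\qquad\text{where }\Delta=\sum_b\|y(b)-y'(b)\|_1 .
\]
Indeed, $V(y)$ is the maximum over $\theta\in\{\pm1\}^B$ of $\sum_b\theta_b\bigl(Y(y(b+1))-Y(y(b))\bigr)$, which is a linear form in the signs $\xi_i(\cdot)$. For fixed $\theta$, the forms attached to $y$ and $y'$ differ in at most $\Delta$ coefficients, each by at most $2$. By Hoeffding's inequality, their difference exceeds the stated bound with probability at most $2\exp(-2\cdot2^{R-r}B)$. There are at most $\exp(2^{R-r}B)$ triples $(y,y',\theta)$. So (b) fails with probability at most $2Re^{-B}$.

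\emph{(c) For all $i$ and all integers $0\le a\le BQ$ and $0\le u\le q$, we have $|S_i(aq+u)-S_i(aq)|\le d^2\sqrt q$.} This fails with probability at most $2d(2^JQ+1)e^{-d^4/2}$.

For large $d$, the three events hold for all admissible $j$ with probability at least $1-e^{-d^4/100}$. Assume that they do, and let $x$ be any schedule. By Lemma~\ref{l:lin} there is an admissible $j$ such that
\[
\varepsilon_{j+r}\le\varepsilon:=\sqrt{4R\log d/J}\qquad\text{for all }0\le r<R .
\]
By the same lemma, the pair $(x^{(r)},x^{(r+1)})$ has $\Delta\le B(2^rL\varepsilon+dq)\le2^rBL(\varepsilon+d/Q)$. We now apply (a) to $x^{(R)}$, then (b) $R$ times, and then (c). This gives
\[
\sum_{b<B}\bigl|Y(x((b+1)L))-Y(x(bL))\bigr|\ge\Bigl(\frac14-4R\sqrt{2^R(\varepsilon+d/Q)}-\frac2d\Bigr)B\sqrt L .
\]
We have $R^22^R\varepsilon\le C/\sqrt{C_1}$ and $R^22^Rd/Q\to0$. So the bracket is at least $1/10$ if $C_1$ and $d_0$ are large. Therefore $\max_t|Y(x(t))|\ge\sqrt L/20$, and $L\ge2^{k-J}$.
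\end{proof}

\subsection{Back to positions}

\begin{proof}[Proof of Theorem~\ref{t:up}]
Since $\lambda_d$ is non-decreasing, we may assume that $d$ is large. Take $n=2^{2J}$. Proposition~\ref{p:fluct} gives $p_d(n)\le e^{-d^4/100}$, while $d\log(n+1)=o(d^4)$. By Lemma~\ref{l:enc} we get $(\lambda_d/2)^n\le1/2$. Hence $2-\lambda_d\ge1/n=4^{-J}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:demon}]
A schedule may ignore some of the walks, so we may assume that $d\ge d_0$. Consider
\[
\limsup_{k\to\infty}\,2^{-k/2}\min_x\max_{t\le2^k}|Y(x(t))| .
\]
By Proposition~\ref{p:fluct}, this variable is at least $2^{-J/2}/20$ with positive probability. It does not change when finitely many signs change, so the bound holds almost surely. The corollary follows with $c=2^{-J/2}/20$.
\end{proof}

\section{Proof of the strict monotonicity}\label{s:mon}

Suppose for a contradiction that $\lambda_{d+1}=\lambda_d=\lambda$. By Theorem~\ref{t:up},
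\[
\kappa:=1-\log\lambda/\log2>0 .
\]
Let $n\to\infty$ along powers of two. Let $P$ be uniform among the reachable positions with $d$ columns, $n$ tokens and the most frequent height vector. Then $H(P)=n\log\lambda+o(n)$. For each value of $P$ we fix a game that produces it, and we call $x$ the schedule of this game.

Any set of moves of the game can be redirected to a new column. The result $P'$ is a reachable position on $d+1$ columns. So, for any random choice of the moves,
\begin{equation}\label{e:nogain}
H(P')\le\log F_{d+1}(n)\le H(P)+o(n).
\end{equation}
We first deduce from \eqref{e:nogain} that the columns of $P$ are locally biased. We then show that biased columns contradict \eqref{e:nogain}.

\subsection{The columns are locally biased}

Given a power of two $L\ge2$, cut the game into $B=n/L$ \emph{rounds} of $L$ moves. Let $s_{b,i}$ be the sum of the tokens played in column $i$ during round $b$. Note that $\sum_is_{b,i}=0$.

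\begin{lem}\label{l:bias}
For every fixed $L$ and all large $n$, we have $\E\sum_{b,i}|s_{b,i}|\ge\kappa n/2$.
\end{lem}

\begin{proof}
Fix $\ell$ and cut each column into \emph{segments} of $\ell$ tokens, leaving fewer than $\ell$ tokens at the top. Fix a column. Let $X_1,\dots,X_m$ be its segments, and let $\Xi$ be the rest of $P$. Redirect one uniformly chosen token of each $X_a$, independently. Knowing $P'$ is the same as knowing $(\Xi,X_1',\dots,X_m')$, where $X_a'$ is $X_a$ with the chosen token moved to the end.

For a law $\mu$ on $\{\pm1\}^\ell$, let $\Gamma(\mu)$ be the increase of entropy caused by this random move. Let $\mu_a$ be the conditional law of $X_a$ given $(\Xi,X_{<a})$. We have $H(X_a'\mid\Xi,X'_{<a})\ge H(X_a'\mid\Xi,X_{<a})$. So the chain rule and \eqref{e:nogain} give $\sum_a\E\Gamma(\mu_a)\le o(n)$.

The $\ell$ possible moves include the identity and generate the symmetric group. By strict concavity of the entropy, $\Gamma\ge0$, and $\Gamma(\mu)=0$ only if $\mu$ is exchangeable. A word $X$ with sum $s(X)$ has at least $2^{\ell-|s(X)|}/(\ell+1)$ rearrangements, which bounds the entropy of exchangeable laws from below. By compactness there is $C_\ell$ such that every $\mu$ satisfies
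\[
H(\mu)\ge\bigl(\ell-\E_\mu|s(X)|\bigr)\log2-\log(\ell+1)-1-C_\ell\Gamma(\mu).
\]
The entropy of $P$ is at least the sum of the conditional entropies of each column given the others. Summing over all segments of all columns, we obtain
\[
\E\sum_{\text{segments }X}|s(X)|\ge\Bigl(\kappa-\frac{1+\log(\ell+1)}{\ell\log2}\Bigr)n-o(n).
\]
The rounds cut each column into pieces of at most $L$ tokens, and a segment consists of whole pieces and at most two partial ones. Hence $\sum_X|s(X)|\le\sum_{b,i}|s_{b,i}|+2Ln/\ell$. It remains to take $\ell$ large.
\end{proof}

\subsection{Mixing biased columns creates entropy}

\begin{proof}[Proof of Theorem~\ref{t:mon}]
Fix a negative power of two $\alpha\le\kappa^2/(1024d^2)$, and let $M=2^R$ be large. By Lemma~\ref{l:lin} there is $L=2^j\ge1/\alpha$, bounded independently of $n$, such that $\E\sum_{r<R}\varepsilon_{j+r}\le\alpha/M^2$.

\emph{A cheap description of the schedule.} Group the rounds into \emph{periods} of $M$ rounds. Call a period \emph{straight} if, throughout it, $x$ is within $\alpha L$ in $\ell^1$ of its linear interpolation between the ends of the period. By Lemma~\ref{l:lin}, the maximal deviation in a period is on average at most $ML\sum_{r<R}\varepsilon_{j+r}$. So the expected fraction of periods that are not straight is at most $1/M$.

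Let $Z$ record which periods are straight, together with the values of $x$, rounded down to $\alpha L\Z^d$, at the following times: the ends of all periods, and the ends of all rounds in the periods that are not straight. Then
\begin{equation}\label{e:HZ}
H(Z)\le\frac BM\bigl(\log2+2d\log(M/\alpha+1)\bigr).
\end{equation}
From $Z$ we can compute points $y(b)$ with $\|y(b)-x(bL)\|_\infty\le2\alpha L$. Let $I_{b,i}$ be the set of cells of column $i$ whose height lies in $(y_i(b)+2\alpha L,\ y_i(b+1)-2\alpha L]$. All these cells are filled during round $b$, and at most $8\alpha L$ other cells of column $i$ are. In particular, $m_b:=\sum_i|I_{b,i}|$ lies in $[L/2,L]$. The sum $t_{b,i}$ of the tokens in $I_{b,i}$ satisfies $|t_{b,i}-s_{b,i}|\le8\alpha L$.

\emph{The redirection.} Given $Z$, choose cells $A_b$ uniformly in $\bigcup_iI_{b,i}$, independently of each other and of $P$. Redirect the corresponding moves. The $b$-th token $\omega_b$ of the new column comes from $A_b$. Thus, given $(Z,A)$, the positions $P$ and $P'$ determine each other. It follows that
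\[
H(P')\ge H(P'\mid Z)=H(P\mid Z)+\sum_bI(P';A_b\mid Z,A_{<b}).
\]
Together with \eqref{e:nogain}, this gives
\begin{equation}\label{e:info}
\sum_bI(P';A_b\mid Z,A_{<b})\le H(Z)+o(n).
\end{equation}

\emph{The new column reveals information.} From $(Z,A_{<b})$ we know where the tokens of $I_{b,i}$ begin in $P'$. Summing $|I_{b,i}|-1$ tokens from there gives a number $\hat t_{b,i}$ with $|\hat t_{b,i}-t_{b,i}|\le1$. We set $\hat t_{b,i}=0$ if $I_{b,i}$ is empty. For a cell $a$ in column $i$, put $\phi_b(a)=\omega_b\hat t_{b,i}/L\in[-1,1]$. This is a function of $(P',Z,A_{<b},a)$.

Let $A_b'$ be a copy of $A_b$ that is independent of $(P,A)$ given $Z$. Conditioning on $P$, we find
\[
\E\phi_b(A_b)\ge\E\sum_i\frac{t_{b,i}^2}{L^2}-\frac1L,\qquad
\E\phi_b(A_b')\le\E\frac{|\sum_it_{b,i}|}{m_b}+\frac1L\le16d\alpha+\frac1L .
\]
By Lemma~\ref{l:bias}, the average over $b$ of $\E\sum_i|t_{b,i}|/L$ is at least $\kappa/2-8d\alpha\ge\kappa/4$. By the Cauchy--Schwarz inequality, the average of $\E\phi_b(A_b)-\E\phi_b(A_b')$ is therefore at least
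\[
\frac{\kappa^2}{16d}-16d\alpha-\frac2L\ge\frac{\kappa^2}{32d}.
\]
By Pinsker's inequality, the left-hand side of \eqref{e:info} is at least $B\kappa^4/(2048d^2)$. This contradicts \eqref{e:HZ} and \eqref{e:info} if we first fix $M$ large and then let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:conj}]
Choose $\mu\in(\lambda_{d-1},\lambda_d)$ and $A\ge1$ such that $F_{d-1}(m)\le A\mu^m$ for all $m\ge0$. Suppose that a given column receives exactly $k$ tokens. These moves cut the game into $k+1$ games on $d-1$ columns, some of them with the colours exchanged. So there are at most $\binom nkA^{k+1}\mu^n$ such positions. Sum over the columns and over $k\le cn$, with $c$ small, and compare with $F_d(n)\ge\lambda_d^n$.
\end{proof}

\section{Proof of the lower bound on the growth rate}\label{s:low}

We construct increasing curves $x_i(t)$ such that $\sum_iS_i(x_i(t))$ is nearly constant for a very long time. The construction runs from coarse scales to fine ones.
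\begin{itemize}
\item Section~\ref{s:reg} lists the properties of the walks that we need.
\item Section~\ref{s:curves} defines the curves as functions of auxiliary random variables.
\item Section~\ref{s:bad} chooses these variables so that no bad event occurs.
\item Section~\ref{s:err} shows that the error then stays small at every scale.
\item Section~\ref{s:end} turns the curves into an alternating schedule.
\end{itemize}
Fix $\eta\in(0,1/100)$ and let $d$ be large in terms of $\eta$. Set
\[
M=\lceil d^\eta\rceil,\quad w=\lfloor d/M^{16}\rfloor,\quad K=\lfloor w^2/M\rfloor,\quad h=\lceil8/\eta\rceil,\quad\frac1p=\frac12-\eta,
\]
and $L_j=M^j$, $W_j=wL_j$, $N=L_{K+2h+1}$. Then $M^h\ge d^8$ and $\log N=o(w^2)$. When the \emph{level} $j$ is clear, we write $L$ and $W$ for $L_j$ and $W_j$.

\subsection{Regular walks}\label{s:reg}

Fix a walk $S=S_i$ and a level $0\le j\le K$. Let $O_k$ be the oscillation of $S$ on $[kL,(k+1)L]$, divided by $\sqrt L$. A \emph{$j$-block} is an interval $[bW,(b+1)W]$ with $b\in\Z$. Its \emph{energy} is the mean of the $w$ corresponding values $O_k^2$.

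By Hoeffding's inequality, $\E e^{O_k^2/16}$ is bounded by an absolute constant $c_0$. So the energy exceeds $u$ with probability at most $(c_0e^{-u/16})^w$. Fix an absolute constant $u_0$ for which this bound is at most $e^{-w}$. We call a block \emph{rough} if its energy exceeds $u_0$.

For $\theta=(\theta_k)_{|k|\le5w}$ with entries in $d^{-2}\Z\cap[-1,1]$, and for integers $|y|,|y'|\le10W$, define
\[
Z_\theta(s)=\sum_k\theta_k\frac{S(s+(k+1)L)-S(s+kL)}{\sqrt L},\qquad X_{y,y'}(s)=\frac{S(s+y')-S(s+y)}{\sqrt L}.
\]

\begin{defn}
The walks are \emph{regular} if the following hold for all $i$ and all $0\le j\le K$.
\begin{enumerate}
\item[(R1)] Every $j$-block in $[-N,N]$ has energy at most $w$.
\item[(R2)] Every interval of length $2L_{j+2h}$ in $[-N,N]$ meets at most $w$ rough $j$-blocks.
\item[(R3)] For all $\theta,y,y'$ and every set of $L_{j+h}$ consecutive integers $s$ in $[-N,N]$, the averages over $s$ of $\sin Z_\theta(s)$, $X_{y,y'}(s)$ and $X_{y,y'}(s)\sin Z_\theta(s)$ are within $1/d$ of their expectations.
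\end{enumerate}
\end{defn}

\begin{lem}\label{l:reg}
The walks are regular with probability at least $1/2$.
\end{lem}

\begin{proof}
Conditions (R1) and (R2) have $e^{o(w^2)}$ instances. An instance of (R1) fails with probability at most $c_0^we^{-w^2/16}$, and an instance of (R2) with probability at most $(d^Ce^{-w})^w$.

For (R3), split the values of $s$ into residue classes modulo $20W$. Each class contains at least $M^h/(21w)$ terms. These terms are independent, and sub-Gaussian with parameter $v=20w$. So an instance fails with probability at most $40W\exp(-M^h/(Cw^2d^2))\le\exp(-d^4/C)$. There are at most $\exp(d^2)$ instances.
\end{proof}

From now on the walks are fixed and regular. Until the last paragraph of Section~\ref{s:end}, probabilities refer to the auxiliary variables introduced next, unless we say otherwise.

\subsection{Construction of the curves}\label{s:curves}

\subsubsection*{Random displacements}

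Let $\sigma$ be the trapezoid function that equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$ and is linear in between. Let $U_{i,j,\mu}$, for $i\le d$, $0\le j\le K+2h$ and $\mu\in\Z$, be independent and uniform on $[0,1]$. Put
\[
\rho_{i,j}(t)=L_j\sum_\mu\sigma\Bigl(\frac t{d^4L_j}-\mu\Bigr)U_{i,j,\mu},\qquad R_{i,j}=\sum_{j'\le j}\rho_{i,j'},\qquad f_{i,j}(x,t)=\E\,S_i(x+R_{i,j}(t)).
\]
Then $0\le\rho_{i,j}\le3L_j$, $0\le R_{i,j}\le4L_j$ and $|\rho_{i,j}'|\le d^{-4}$. On any interval of length at most $d^4L_j$, one of the variables $U_{i,j,\mu}$ has the constant coefficient $L_j$ in $\rho_{i,j}$. Between consecutive multiples of $d^4L_j$, two of them do.

We will also define \emph{corrections} $\gamma_{i,j}(t)$. They depend only on the variables of levels greater than $j$, and they vanish for $j\ge K$. For $-1\le j\le K$ set
\[
x_{i,j}(t)=t+\sum_{j'>j}\bigl(\rho_{i,j'}(t)+\gamma_{i,j'}(t)\bigr).
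\]
For $0\le j\le K$ set
\[
Y_j^0(t)=\sum_if_{i,j}(x_{i,j}(t),t),\qquad Y_j(t)=\sum_if_{i,j}(x_{i,j}(t)+\gamma_{i,j}(t),t),\qquad E_j=Y_j-Y_K .
\]
Thus $Y_{j+1}$ is the mean of $Y_j^0$ over the variables of level $j+1$. The corrections of level $j$ are meant to cancel the old error $E_{j+1}$.

\subsubsection*{Corrections}

The \emph{window} $(j,\nu)$ is the time interval $[(\nu-2)W,(\nu+2)W]$. Its first and last quarters are its \emph{ramps}. On a window we write $\|u\|_q$ for the $L^q$ norm with respect to normalized Lebesgue measure, and
\[
\nn u_q=\bigl(\|u\|_q^2+L^2\|u'\|_q^2\bigr)^{1/2}.
\]
We also put
\[
\sigma_\nu(t)=\sigma(t/W-\nu),\qquad g_\nu(t)=(1-|t/W-\nu|)_+\,E_{j+1}(t).
\]
Then $\sum_\nu g_\nu=E_{j+1}$, and $\sigma_\nu=1$ on the support of $g_\nu$.

Split the columns into $8h$ groups of at least $\lfloor d/(8h)\rfloor$ columns, indexed by $\Z/2h\Z\times\Z/4\Z$. In the window $(j,\nu)$, with $0\le j<K$, we correct only the group indexed by $(j,\nu)$. Windows of the same level that use the same group have disjoint interiors.

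For a column $i$ of this group, the slope $a_i=\sum_{j'>j}\gamma_{i,j'}'$ takes constant values $a_i^-$ and $a_i^+$ on the two ramps. Call $i$ \emph{active} if $|a_i^\pm|\le1/4$, and let $D$ be the number of active columns. Let $\Pi$ be the orthogonal projection of $\R^D$ onto the orthogonal complement of the vectors $a^-$ and $a^+$, restricted to the active columns.

A vector $\epsilon\in\{\pm1\}^D$ is \emph{allowed} if $\|\Pi\epsilon\|_\infty\le M^2$. It defines the corrections $\gamma_{i,j}=(\Pi\epsilon)_iL\sigma_\nu$ of the active columns on the window. Their effect is
\[
\Delta_\nu(t)=\sum_{i\text{ active}}\bigl(f_{i,j}(x_{i,j}(t)+\gamma_{i,j}(t),t)-f_{i,j}(x_{i,j}(t),t)\bigr).
\]
We use the lexicographically first allowed $\epsilon$ that minimizes $\nn{\Delta_\nu+g_\nu}_p$. If no vector is allowed, we make no correction. This completes the definition, and it gives
\begin{equation}\label{e:rec}
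E_j=(Y_j^0-Y_{j+1})+\sum_\nu(\Delta_\nu+g_\nu).
\end{equation}

\begin{lem}\label{l:slope}
For all values of the auxiliary variables, the curves $x_{i,j}$ and $x_{i,j}+\gamma_{i,j}$ have slopes in $[2/3,4/3]$, and $D\ge d/(10h)$ in every window.
\end{lem}

\begin{proof}
A correction changes a slope by at most $M^2/w$, and only where $|a_i|\le1/4$. The random displacements contribute at most $1/d$ in total. This proves the first claim.

On a ramp, the vector $a$ is replaced by $a\pm\Pi\epsilon/w$. By orthogonality, the sum of $a_i^2$ over the group increases by $\|\Pi\epsilon\|_2^2/w^2\le d/w^2$. So this sum never exceeds $Kd/w^2\le d/M$, and at most $32d/M$ columns of the group are inactive.
\end{proof}

\begin{lem}\label{l:lip}
Let $x,\tilde x$ be piecewise linear curves on a window of level $j$, with slopes in $[1/2,2]$. Suppose that they stay within $5W$ of a point $z\in[-N/2,N/2]$. Let $\mathcal E$ be the largest energy of a $j$-block of $S_i$ within $9W$ of $z$. Put $\delta=\|x-\tilde x\|_\infty/L+\|x'-\tilde x'\|_\infty$. Then $u(t)=f_{i,j}(\tilde x(t),t)-f_{i,j}(x(t),t)$ satisfies
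\[
\nn u_2\le C\delta\sqrt{L\mathcal E},\qquad\nn u_\infty\le C\delta w\sqrt L .
\]
\end{lem}

\begin{proof}
Locally in $t$ we have $R_{i,j}(t)=LU+LU'+\hat R(t)$, where $U,U',\hat R$ are independent, $U$ and $U'$ are uniform on $[0,1]$, and $|\hat R'|\le1$. Hence $f_{i,j}(x,t)=\E\,\tilde S(x+\hat R(t))$, where $\tilde S(x)=\E\,S_i(x+LU+LU')$.

Let $\omega(x)$ be the oscillation of $S_i$ on $[x,x+4L]$. At the point $x+\hat R(t)$ we have $|\tilde S'|\le\omega(x)/L$ and $|\tilde S''|\le2\omega(x)/L^2$. Differentiating along $x_\alpha=x+\alpha(\tilde x-x)$ gives
\[
|u(t)|+L|u'(t)|\le C\delta\int_0^1\omega(x_\alpha(t))\,d\alpha .
\]
Now $\omega/\sqrt L$ is at most a sum of five consecutive values $O_k$. Since $x_\alpha'\ge1/2$, we get $\|\omega\circ x_\alpha\|_2\le C\sqrt{L\mathcal E}$. Finally, (R1) gives $O_k\le w$.
\end{proof}

We will pass from $L^2$ to $L^p$ through the inequality $\|u\|_p\le\|u\|_2^{1-2\eta}\|u\|_\infty^{2\eta}$. For $A\ge1$ it yields
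\begin{equation}\label{e:interp}
\nn u_2\le A\sqrt{dL}\quad\text{and}\quad\nn u_\infty\le d^2\sqrt L\quad\Longrightarrow\quad\nn u_p\le2AM^3\sqrt{dL}.
\end{equation}

\subsection{Avoiding the bad events}\label{s:bad}

Consider a window $(j,\nu)$ contained in $[-20W_K,20W_K]$, with $0\le j<K$. On it all our curves stay in $[-N/2,N/2]$. Call the column $i$ \emph{rough} in this window if $S_i$ has a rough $j$-block within $10W$ of $x_{i,j}(\nu W)$. We attach three \emph{bad events of level $j$} to the window. The first two are:
\begin{enumerate}
\item[(B1)] more than $M$ columns are rough;
\item[(B2)] $\nn{Y_j^0-Y_{j+1}}_2>M^2\sqrt{dL}$.
\end{enumerate}

To define the third, choose $\mu$ such that $U_{i,j+h,\mu}$ has coefficient $L_{j+h}$ on the whole window. Condition on everything except the integer parts of $L_{j+h}U_{i,j+h,\mu}$, for $i$ in the group of the window. This group is not corrected at the levels $j+1,\dots,j+2h-1$. So the active set and $\Pi$ are now fixed, and on the window
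\[
x_{i,j}=s_i+\hat x_i\qquad(i\text{ active}).
\]
Here $\hat x_i$ is a fixed curve with $0\le\hat x_i(\nu W)<1$. The $s_i$ are independent, and each is uniform on a set of $L_{j+h}$ consecutive integers.

Choose $e_i\in\R^2$ with $\sum_i|e_i|^2\le2$ such that $|\sum_i\epsilon_ie_i|=\|\epsilon-\Pi\epsilon\|_2$ for all $\epsilon$. Define
\[
u_i^\pm(t)=f_{i,j}(x_{i,j}(t)\pm L\sigma_\nu(t),t)-f_{i,j}(x_{i,j}(t),t),\qquad
v_i^\pm=\bigl(u_i^\pm\mathbf 1_{\{i\text{ not rough}\}},\ \pm\sqrt{dL}\,e_i\bigr).
\]
These are functions of $s_i$. We view $v_i^\pm$ in the product of $\R^2$ and the Hilbert space with norm $\nn\cdot_2$. By Lemma~\ref{l:lip}, they satisfy the hypothesis of Lemma~\ref{l:mink} with $b=C\sqrt{dL}$. The third bad event is:
\begin{enumerate}
\item[(B3)] the conclusion of Lemma~\ref{l:mink}, with $u=M$, fails for the vectors $v_i^\pm$.
\end{enumerate}

Finally, write $x_i=x_{i,-1}$ for the finished curves and $x=(x_1,\dots,x_d)$. The token $\xi_i(y)$ is \emph{due} at the time $x_i^{-1}(y)$. To each $t\in\frac14\Z\cap[0,W_K]$ we attach a bad event of level $-1$:
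\begin{enumerate}
\item[(B4)] $|Y(x(t))-Y_0(t)|>d/M$, or fewer than $d/10$ tokens are due in $(t,t+\frac14]$.
\end{enumerate}
A bad event of level $j$ depends only on the variables of levels greater than $j$.

\begin{lem}\label{l:prob}
Given any values of the variables of levels greater than $j+2h$, each bad event of level $j$ has probability at most $\varpi:=e^{-\sqrt M}$.
\end{lem}

\begin{proof}
(B1) Fix a group. Suppose first that it is not corrected at any level in $(j,j+h)$. Condition on all variables except one variable $U_i$ of level $j+h$ for each column of the group, chosen with full coefficient at the time $\nu W$. Then $x_{i,j}(\nu W)$ is $L_{j+h}U_i$ plus a constant. By (R2), the column is rough with probability at most $21wW/L_{j+h}\le d^{-3}$.

Otherwise the group is corrected at one level in $(j,j+h)$ and at no other level in $(j,j+2h]$. We then use a variable of level $j+2h$ instead. Now $x_{i,j}(\nu W)$ is within $ML_{j+h}$ of $L_{j+2h}U_i$ plus a constant. By (R2), the column can be rough only if $U_i$ lies in a fixed set of measure at most $w(21W+2ML_{j+h})/L_{j+2h}\le d^{-3}$.

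In both cases the $U_i$ are independent. So the group has more than $M/(8h)$ rough columns with probability at most $d^{-M/(4h)}$. We sum this over the $8h$ groups.

(B2) Condition on the levels greater than $j+1$, and put $z_i=(x_{i,j+1}+\gamma_{i,j+1})(\nu W)$. If more than $M$ walks $S_i$ have a rough $j$-block within $9W$ of $z_i$, then (B1) occurs. Suppose that this is not the case. The function $Y_j^0-Y_{j+1}$ is a sum of $d$ independent centred terms. By Lemma~\ref{l:lip} and (R1), their norms $\nn\cdot_2$ have deterministic bounds whose squares sum to at most $CM^2L(u_0d+Mw)\le CM^2dL$. By the bounded differences inequality, (B2) then has probability at most $e^{-M^2/C}$.

(B3) This has probability at most $e^{-M^2/2}$, by Lemma~\ref{l:mink}.

(B4) Condition on the positive levels. The terms $S_i(x_i(t))$ are independent, each lies in a fixed interval of length $4$, and their sum has mean $Y_0(t)$. Also, $x_i$ increases by a number in $[1/6,1/3]$ on $(t,t+\frac14]$, and it contains there an independent shift that is uniform on $[0,1]$. So each column, independently, has a token due with probability at least $1/6$. The bounded differences inequality gives the bound $3e^{-d/(CM^2)}$.
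\end{proof}

There are far too many bad events for a union bound. We avoid them by looking a bounded number of levels ahead.

\begin{prop}\label{p:avoid}
There are values of the auxiliary variables for which no bad event occurs.
\end{prop}

\begin{proof}
Let $\mathcal U_s$ be the family of variables with levels in $[2hs,2h(s+1))$. A bad event of level $j$ belongs to \emph{stage} $s$ if $j+1$ lies in this range. Such an event is determined by $\mathcal U_{\ge s}$. By Lemma~\ref{l:prob}, it has probability at most $\varpi$ given $\mathcal U_{\ge s+2}$.

We choose the families $\mathcal U_s$ in decreasing order of $s$, so that:
\begin{enumerate}
\item[(i)] no bad event of stage $s$ occurs;
\item[(ii)] every bad event $\mathcal B$ of stage $s-1$ has $\P(\mathcal B\mid\mathcal U_{\ge s})\le\sqrt\varpi$.
\end{enumerate}
Both conditions hold for large $s$, when $\mathcal U_{\ge s}$ is empty. Suppose that $\mathcal U_{>s}$ has been chosen, and sample $\mathcal U_s$. Each requirement in (i) fails with probability at most $\sqrt\varpi$, by (ii) at the previous step. The same holds for each requirement in (ii), by Markov's inequality.

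The correction in a window depends only on the restrictions of the curves to that window. By induction, everything defined at level $j$ on a window, or on an interval $[t,t+\frac14]$ in the case of (B4), involves $U_{i,j',\mu}$ only if $\mu d^4L_{j'}$ lies within $3d^4L_{j'}$ of it. The requirements and variables under consideration span at most $4h+1$ levels. So each requirement shares variables of $\mathcal U_s$ with at most $d^C$ others. Since $d^C\sqrt\varpi\to0$, the local lemma gives a value of $\mathcal U_s$ that meets all the requirements.
\end{proof}

\subsection{The error stays small}\label{s:err}

We fix the auxiliary variables as in Proposition~\ref{p:avoid}.

\begin{prop}\label{p:err}
For $0\le j\le K$, we have $\nn{E_j}_p\le M^6\sqrt{dL_j}$ on every window of level $j$ that meets $[0,W_K]$.
\end{prop}

\begin{proof}
We use downward induction on $j$, starting from $E_K=0$. Take a window of level $j<K$ that meets $[0,W_K]$. It overlaps seven windows of level $j$, itself included. All seven lie in one window of level $j+1$, which is $M$ times longer than each of them and also meets $[0,W_K]$.

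Let $(j,\nu)$ be one of the seven, and write $g=g_\nu$. On this window the induction hypothesis gives $\|E_{j+1}\|_p\le M^{1/p+13/2}\sqrt{dL}$ and $L\|E_{j+1}'\|_p\le M^{1/p+11/2}\sqrt{dL}$. Hence
\begin{equation}\label{e:g}
\|g\|_p\le M^7\sqrt{dL},\qquad L\|g'\|_p\le2M^{6-\eta}\sqrt{dL}.
\end{equation}
The gain $M^{-\eta}$ is the reason for taking $p>2$. We will find an allowed $\epsilon$ such that
\begin{equation}\label{e:goal}
\nn{\Delta_\nu+g}_p\le CM^{6-\eta}\sqrt{dL}.
\end{equation}
We use the notation introduced for (B3). In the first two steps $g$ is a fixed function, and only the shifts $s_i$ vary.

\emph{Step 1: a rule for choosing the signs.} Let $i$ be active. If $kL$ is a value of $\hat x_i$ on the window, put $t_k=\hat x_i^{-1}(kL)$, and let $\theta_k$ be $-g(t_k)/(D\sqrt L)$ rounded towards zero to $d^{-2}\Z$. Otherwise put $\theta_k=0$. The points $t_k$ are at least $L/2$ apart, so $\sum_kg(t_k)^2\le Cw\nn g_2^2$. By \eqref{e:g} and Lemma~\ref{l:slope},
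\[
\beta:=\sum_k\theta_k^2\le CM^{14}w/d\le CM^{-2}.
\]
In particular $\theta$ is one of the vectors in (R3). We will apply the conclusion of Lemma~\ref{l:mink} with $\pi_i(s)=\sin Z_\theta(s)$. Let $(\tau,\tau_0)$ be the corresponding target, with $\tau_0\in\R^2$. By (R3), $|\tau_0|\le C\sqrt L$.

\emph{Step 2: the target is close to $-g$.} Apart from the indicator of not being rough, the contribution of $i$ to $\tau$ is the average over $s_i$ of
\begin{equation}\label{e:mean}
\frac{u_i^++u_i^-}2+\sin Z_\theta(s_i)\,\frac{u_i^+-u_i^-}2 .
\end{equation}
As in the proof of Lemma~\ref{l:prob}, the column is rough for at most a fraction $d^{-3}$ of the shifts. By Lemma~\ref{l:lip}, dropping the indicator costs at most $C\sqrt L/d$ in $\nn\cdot_\infty$.

For each $t$, both $u_i^\pm(t)$ and $L(u_i^\pm)'(t)$ are linear combinations of increments $\sqrt L\,X_{y,y'}(s_i)$. The coefficients do not depend on $s_i$, and their absolute values sum to at most $C$. By (R3), at a further cost of $C\sqrt L/d$, we may replace the average over $s_i$ by the expectation over a sequence $\xi$ of independent uniform signs.

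In this expectation the first term of \eqref{e:mean} vanishes. For the second, we write
\[
\frac{u_i^+(t)-u_i^-(t)}2=\sum_y\kappa(t,y)\,\xi(y),\qquad
\kappa(t,y)=\tfrac12\,\P\bigl(-L\sigma_\nu(t)<y-\hat x_i(t)-R_{i,j}(t)\le L\sigma_\nu(t)\bigr),
\]
where the probability is over $R_{i,j}(t)$. This variable contains an independent summand that is uniform on $[0,L]$. Therefore $\sum_y\kappa(t,y)=L\sigma_\nu(t)$ and $|\partial_t\kappa|\le C/L$. Moreover, $\kappa(t,y)=0$ unless $-L<y-\hat x_i(t)\le5L$.

We also have $Z_\theta=\sum_yc_y\xi(y)$, where $c_y=\theta_k/\sqrt L$ for $kL<y\le(k+1)L$. Since $\sum_yc_y^2=\beta$,
\[
\E[\xi(y)\sin Z_\theta]=\sin c_y\prod_{y'\ne y}\cos c_{y'}=c_y(1+O(\beta)).
\]
Put $G(t)=\int_{t-10L}^{t+10L}|g'|+M^{-2}|g(t)|+\sqrt L$. For all $y$ with $-L\le y-\hat x_i(t)\le5L$, the choice of $\theta$ gives
\[
\E[\xi(y)\sin Z_\theta]=\frac{-g(t)+O(G(t))}{DL}.
\]
We sum this against $\kappa$ and against $\partial_t\kappa$, and then over the $D$ active columns. Since $\sigma_\nu g=g$ and $\sigma_\nu'g=0$, we obtain
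\[
|\tau(t)+g(t)|+L|\tau'(t)|\le CG(t).
\]
By \eqref{e:g}, it follows that $\nn{\tau+g}_p\le CM^{6-\eta}\sqrt{dL}$.

\emph{Step 3: reaching the target.} Since (B3) does not occur, there are signs $\epsilon_i$ with
\[
\Bigl[\!\!\Bigl[\sum_{i\text{ active, not rough}}u_i^{\epsilon_i}-\tau\Bigr]\!\!\Bigr]_2\le CM\sqrt{dL},\qquad\|\epsilon-\Pi\epsilon\|_2\le CM .
\]
The second bound shows that $\epsilon$ is allowed. Since (B1) does not occur, Lemma~\ref{l:lip} and (R1) show that the rough columns contribute at most $CM\sqrt{wL}$ in $\nn\cdot_2$. By the same lemma and the Cauchy--Schwarz inequality, replacing the amplitudes $\epsilon$ by $\Pi\epsilon$ costs at most
\[
C\|\epsilon-\Pi\epsilon\|_2\sqrt{L(u_0d+Mw)}\le CM\sqrt{dL}.
\]
So this $\epsilon$ gives $\nn{\Delta_\nu-\tau}_2\le CM\sqrt{dL}$. Lemma~\ref{l:lip} also gives $\nn{\Delta_\nu-\tau}_\infty\le CdM^2w\sqrt L\le d^2\sqrt L$. By \eqref{e:interp}, $\nn{\Delta_\nu-\tau}_p\le CM^4\sqrt{dL}$. Together with Step 2 this proves \eqref{e:goal} for this $\epsilon$, and hence for the minimizer used in the construction.

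\emph{Conclusion.} The event (B2) does not occur, and $\nn{Y_j^0-Y_{j+1}}_\infty\le d^2\sqrt L$ by Lemma~\ref{l:lip}. So \eqref{e:interp} gives $\nn{Y_j^0-Y_{j+1}}_p\le2M^5\sqrt{dL}$. By \eqref{e:rec} and \eqref{e:goal}, we have $\nn{E_j}_p\le CM^{6-\eta}\sqrt{dL}$. The constant does not depend on $j$ or $d$, so this is at most $M^6\sqrt{dL}$ for large $d$.
\end{proof}

\subsection{From the curves to an alternating schedule}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:low}]
Let $m=2\lfloor L_K^{1/3}\rfloor$. At level $0$ we have $L=1$, and the windows have length $4w$. On a unit interval, $|E_0|$ is bounded by the integral of $|E_0|+|E_0'|$. Hence Proposition~\ref{p:err} gives
\[
|E_0|\le Cw^{1/p}M^6\sqrt d\le Cd/M^2\qquad\text{on }[0,W_K].
\]
As in the proof of Lemma~\ref{l:lip}, we have $|Y_K'|\le Cdw/\sqrt{L_K}$. So $Y_K$ varies by $o(1)$ on $[0,m+1]$. Since (B4) does not occur,
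\begin{equation}\label{e:flat}
|Y(x(t))-Y(x(0))|\le3d/M\qquad\text{for all }t\in\tfrac14\Z\cap[0,m+1].
\end{equation}

Let \emph{slot} $k$ be the set of tokens due in $(\frac{k-1}4,\frac k4]$, for $1\le k\le4m+1$. Each slot has at least $d/10$ tokens. By \eqref{e:flat}, it has at least $d/30$ tokens of each colour. By Lemma~\ref{l:slope}, consecutive tokens of a column lie in slots whose indices differ by at least two.

For each $1\le k\le4m$, let $r_k=Y(x(k/4))-Y(x(0))$. Take $|r_k|$ tokens of the original slot $k+1$ with sign opposite to $r_k$, and move them to slot $k$. After this, each of the first $4m$ slots has sum zero and consists of tokens from distinct columns. The order within each column is preserved. We play the slots one after the other, alternating the colours within each slot and starting with red. This gives an alternating schedule of length at least $m$, for the walks restarted at the point $(\lfloor x_i(0)\rfloor)_i\in[-N,N]^d$.

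We now let the walks be random again. Such a starting point exists whenever they are regular. By Lemma~\ref{l:reg} and stationarity, $(2N+1)^dp_d(m)\ge1/2$. Lemma~\ref{l:enc} then gives
\[
\log\frac2{\lambda_d}\le\frac{\log2+d\log\bigl((2N+1)(m+1)\bigr)}m\le\frac{d^3}m\le\frac{e^{-K}}2 .
\]
Thus $2-\lambda_d\le e^{-K}$. For large $d$ we have $K\ge d^{2-34\eta}$, and $\eta$ was arbitrary.
\end{proof}

\appendix

\section{Probabilistic tools}\label{s:app}

We use the following standard facts. See \cite{BLM} for the first four and \cite{AS} for the last.
\begin{itemize}
\item \emph{Hoeffding's inequality.} For independent uniform signs $\xi_y$,
\[
\P\Bigl(\max_m\Bigl|\sum_{y\le m}c_y\xi_y\Bigr|>u\Bigr)\le2\exp\Bigl(-\frac{u^2}{2\sum_yc_y^2}\Bigr).
\]
Call $X$ sub-Gaussian with parameter $v$ if $\P(|X|>u)\le2e^{-u^2/(2v)}$ for all $u>0$. The average of $m$ independent copies of such an $X$ differs from $\E X$ by more than $u$ with probability at most $2e^{-mu^2/(Cv)}$, where $C$ is absolute.
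\item \emph{Bounded differences.} Let $\Phi$ be a function of independent variables. Suppose that changing the $i$-th variable changes $\Phi$ by at most $2b_i$, and let $b^2=\sum_ib_i^2$. Then each of the events $\Phi>\E\Phi+ub$ and $\Phi<\E\Phi-ub$ has probability at most $e^{-u^2/2}$. In particular, a sum of independent centred vectors of norms at most $b_i$ in a Hilbert space has norm greater than $(1+u)b$ with probability at most $e^{-u^2/2}$.
\item \emph{Pinsker's inequality.} The relative entropy of $\mu$ with respect to $\nu$ is at least $\frac12\|\mu-\nu\|_1^2$.
\item \emph{Symmetrization and contraction.} Let $r_i$ be independent uniform signs. For independent random functions $\chi_i$, independent of these signs,
\[
\E\sup_\psi\sum_i\bigl(\E\chi_i(\psi)-\chi_i(\psi)\bigr)\le2\,\E\sup_\psi\sum_ir_i\chi_i(\psi).
\]
For a bounded set $T\subset\R^D$, we have $\E\sup_{t\in T}\sum_ir_i|t_i|\le\E\sup_{t\in T}\sum_ir_it_i$.
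\item \emph{The local lemma.} Consider finitely many events that are determined by independent variables. Suppose that each has probability at most $q$ and shares variables with at most $k$ others. If $eq(k+1)\le1$, then with positive probability none of them occurs.
\end{itemize}

The next lemma combines the support function argument of \cite{AV} with random rounding, as in Maurey's empirical method.

\begin{lem}\label{l:mink}
Let $s_1,\dots,s_D$ be independent random variables with finitely many values. Let $v_i^\pm=v_i^\pm(s_i)$ be vectors of norm at most $b_i$ in a real Hilbert space, and put $b^2=\sum_ib_i^2$. For $u>0$, the following holds with probability at least $1-e^{-u^2/2}$. For every choice of functions $\pi_i$ with values in $[-1,1]$, there are signs $\epsilon_i$ such that $\sum_iv_i^{\epsilon_i}$ is within $(u+5)b$ of the target
\[
\sum_i\E\Bigl[\frac{v_i^++v_i^-}2+\pi_i(s_i)\frac{v_i^+-v_i^-}2\Bigr].
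\]
\end{lem}

\begin{proof}
The support function of the segment $[v_i^-,v_i^+]$ is
\[
\chi_i(\psi)=\tfrac12\langle v_i^++v_i^-,\psi\rangle+\tfrac12\bigl|\langle v_i^+-v_i^-,\psi\rangle\bigr| .
\]
Let $\Phi=\sup_{\|\psi\|\le1}\sum_i(\E\chi_i(\psi)-\chi_i(\psi))$. Symmetrization and contraction give $\E\Phi\le4b$. By bounded differences, $\Phi\le(u+4)b$ with probability at least $1-e^{-u^2/2}$.

For $\|\psi\|\le1$, the inner product of any target with $\psi$ is at most $\sum_i\E\chi_i(\psi)\le\sum_i\chi_i(\psi)+\Phi$. So the target is within $\Phi$ of a point of the convex set $\sum_i[v_i^-,v_i^+]$. This point is the mean of $\sum_iv_i^{\epsilon_i}$ for suitable independent random signs $\epsilon_i$. The variance of that sum is at most $b^2$, so some choice of the signs lands within $b$ of the point.
\end{proof}

\end{document}
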